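\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\hyp}{\mathsf{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
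\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\title{Decomposing the Poisson complex of a Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matviichuk, Pym and Schedler proved that the Hilbert schemes of points of a Poisson surface are all holonomic exactly when the anticanonical curve is nodal. We determine the structure of the resulting $\cD$-module. It is regular, and it is a direct sum of indecomposable modules, one for each characteristic symplectic leaf. Each summand extends the trivial connection on its leaf and has the same composition factors as the extension by zero. For these Hilbert schemes, this proves the structural half of a conjecture of the same authors, in split form. The summands are generalized eigenspaces of Casimir operators acting on syzygy matrices. We also prove a G\"ottsche formula for Poisson cohomology in all degrees, allowing arbitrary singularities of the curve.
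\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected complex surface with a nonzero holomorphic Poisson bivector $\sigma$. Write $D$ for the divisor of $\sigma$ and $U=X\setminus D$. Bottacin \cite{Bo} lifted $\sigma$ to a Poisson structure $\sigma^{[n]}$ on the Hilbert scheme $W=X^{[n]}$, whose open leaf is $j\colon U^{[n]}\hookrightarrow W$. This paper concerns the Lichnerowicz complex
\[
\cC=(\wedge^\bullet T_W,[\sigma^{[n]},-])
\]
and the induced complex $\cM^\bullet=\cC\otimes_{\cO}\cD_W$ of right $\cD$-modules. We treat two questions:
\begin{enumerate}
\item the structure of $\cM^\bullet$ when it is holonomic;
\item the Poisson cohomology $H^\bullet_\sigma(W)=\mathbb H^\bullet(W,\cC)$, whether or not $\cM^\bullet$ is holonomic.
\end{enumerate}
The results are stated in Sections \ref{s:intro1} and \ref{s:intro2}. Their proofs are independent of each other.

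\subsection{The holonomic module}\label{s:intro1}

Following Pym and Schedler \cite{PS}, one calls $W$ \emph{holonomic} if the cohomology modules of $\cM^\bullet$ are holonomic. There is then only one of them, which we denote by $\cM$, and $\cC[2n]$ is a perverse sheaf. A symplectic leaf is \emph{characteristic} if the modular vector field is tangent to it.

Matviichuk, Pym and Schedler \cite[Theorem 1.4]{MPS} showed that $X^{[n]}$ is holonomic for all $n$ if and only if $D$ is nodal. (Here and below, a nodal curve is allowed to be smooth or empty.) Their proof bounds the dimension of the characteristic variety by a toric degeneration, and does not describe $\cM$. In \cite[Conjecture 4.15]{MPS0} they had made two predictions for a Poisson manifold with locally finitely many characteristic leaves. The first is that it is holonomic. The second is that its Lichnerowicz complex has a filtration built from indecomposable extensions of local systems on those leaves. They established both for normal crossings log symplectic manifolds. Our main result proves the second prediction for Hilbert schemes with nodal $D$, splits the filtration, and identifies the local systems and composition factors.

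\begin{theorem}\label{t:main}
Suppose that $D$ is nodal. For every $n\ge1$ the module $\cM$ is regular holonomic, and there is a locally finite decomposition
\[
\cC\cong\bigoplus_L\cC_L
\]
indexed by the characteristic leaves $j_L\colon L\hookrightarrow X^{[n]}$, with the following properties.
\begin{enumerate}
\item $\cC_L[2n]$ is an indecomposable perverse sheaf with support $\overline L$, and $\cC_L|_L\cong\C_L[-\codim L]$.
\item $[\cC_L]=[j_{L!}\C_L]$ in the Grothendieck group of constructible complexes.
\item For the open leaf, $\cC_L\cong Rj_*\C$.
\end{enumerate}
\end{theorem}

By the Riemann--Hilbert correspondence, $\cM$ decomposes in the same way. Part 2 determines its simple constituents with their multiplicities. In particular, the Euler characteristic of the stalk $\cC_Z$ is $1$ if $Z$ lies on a characteristic leaf and $0$ otherwise, which determines the characteristic cycle.

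When $D$ is smooth, only the open leaf is characteristic, so $\cC\cong Rj_*\C$. In this case Ran \cite{Ran} studied the deformation theory through a normal crossings resolution. By \cite[Section 4.5]{MPS}, the dual of the Lie algebra $\mathfrak{aff}_k$ of affine transformations is an open subset of such a Hilbert scheme. The affine group acts simply transitively on its open coadjoint orbit, so we obtain the following sharpening of \cite[Corollary 1.5]{MPS}.

\begin{corollary}
The Poisson cohomology of $\mathfrak{aff}_k^\vee$ is $H^\bullet(\mathrm{GL}_k(\C);\C)$, an exterior algebra on generators of degrees $1,3,\dots,2k-1$.
\end{corollary}

Holonomic Poisson manifolds need not be regular (Example \ref{e:irr}). For Hilbert schemes, however, regularity also holds in the sporadic holonomic cases where $D$ is not nodal.

\begin{theorem}\label{t:reg}
For any $D$ and $n$, if $X^{[n]}$ is holonomic then $\cM$ is regular.
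\end{theorem}

The proof of Theorem \ref{t:main} has two ingredients. The first is Braden's hyperbolic restriction \cite{Br}. At each point we find a circle action for which the hyperbolic restriction of $\cC$ is zero or one-dimensional. A circle generated by the modular vector field was used earlier by Evens and Lu \cite{EL} on flag manifolds.

The second ingredient is an action on $\cC$ of the centre of $U(\gl_k)$, one for each node. It is suggested by the factorization of conformal blocks at a node \cite{TUY}, and is defined on syzygy matrices of the kind used in \cite{ES1,CV}. A characteristic leaf determines a partition $\lambda$ at each node, and $\cC_L$ is the generalized eigenspace for the central characters of the corresponding Schur modules.

We do not compute the extensions among the constituents of a single $\cC_L$, except for the open leaf. Nor do we decompose $\cM$ in the sporadic cases, or address the holonomicity of the cuspidal cases left open in \cite{MPS}.

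\subsection{Poisson cohomology}\label{s:intro2}

For $D$ reduced with quasi-homogeneous singularities, \cite[Theorem 1.6]{MPS} computes $H^2_\sigma(X^{[n]})$. We treat all degrees and all divisors. For $i\ge1$ let
\[
\cP_i=\bigl[\cO_X((i-1)D)\xrightarrow{d}\Omega^1_X(iD)\xrightarrow{d}\Omega^2_X((i+1)D)\bigr],
\]
so that $\cP_1$ is the Lichnerowicz complex of $X$. Let $\nu=(\nu_1,\dots,\nu_\ell)$ be a partition of $n$. Write $\cP^\nu$ for the analytic external product of the $\cP_{\nu_a}$ on $X^\ell$, and $\mathfrak S_\nu$ for the group permuting equal parts. Let $\rho_\nu\colon X^\ell\to X^{(n)}$ send $(x_a)$ to $\sum\nu_ax_a$, and let $\pi\colon X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism.

\begin{theorem}\label{t:push}
For any $D$, possibly non-reduced, there is an isomorphism
\[
R\pi_*\cC\cong\bigoplus_{\nu\vdash n}(\rho_{\nu*}\cP^\nu)^{\mathfrak S_\nu}[2\ell(\nu)-2n].
\]
\end{theorem}

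\begin{corollary}\label{c:got}
Suppose that $X$ is compact, or that $D$ is reduced and $\dim H^\bullet_\sigma(X)<\infty$. Then, with $\Sym$ the graded symmetric algebra,
\[
\bigoplus_{n\ge0}H^\bullet_\sigma(X^{[n]})\,q^n\cong\Sym\Bigl(\bigoplus_{i\ge1}\mathbb H^\bullet(X,\cP_i)[2-2i]\,q^i\Bigr).
\]
If $D$ is reduced with total Milnor number $\mu$, then for every $i$
\[
\mathbb H^\bullet(X,\cP_i)\cong H^\bullet_\sigma(X)\cong H^\bullet(U;\C)\oplus\C^\mu[-2].
\]
\end{corollary}

Thus for reduced $D$ the answer is G\"ottsche's formula applied to $H^\bullet_\sigma(X)$. The closest earlier results are the formulas of Belmans, Fu and Krug \cite{BFK} for Hochschild cohomology and of Fu \cite{Fu} for twisted Hodge groups, which concern the case of zero differential. We use Fu's theorem. What we add is that the correspondences of Nakajima \cite{Na} and de Cataldo--Migliorini \cite{dCM} realize his decomposition compatibly with the Poisson differential.

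\section{The Poisson complex and syzygy matrices}

\subsection{Recollections}\label{s:rec}

Put $D^{[n]}=W\setminus U^{[n]}$. The anchor $\Omega^1_W\to T_W$ is injective, with image an involutive locally free subsheaf $\cA$. It identifies $\cC$ with the de Rham complex $\wedge^\bullet\cA^\vee\subset\Omega^\bullet_W(*D^{[n]})$ of this Lie algebroid.

Let $f$ be an equation of $D$ near $Z\in W$. Bottacin's formula gives $\cA=f\cdot T_W$, where $f$ acts on $T_ZW=\Hom(I_Z,\cO_Z)$ by multiplication \cite[Section 4.2]{MPS}. Hence $\cC$ and $\cM^\bullet$ depend only on the pair $(X,D)$. The Pfaffian is a unit times the function $P=\prod f(x_i)$ pulled back from $X^{(n)}$, and $\det\cA=P^2\det T_W$.

For $p\in D$ write $F_p(Z)=I_{Z,p}\otimes\cO_{D,p}$. We use the following results.
\begin{itemize}
\item[(R1)] If $W$ is holonomic, then $D^{[n]}$ is reduced, the characteristic leaves are locally finite, $\cM^\bullet$ has cohomology only in degree $2n$, and $\cC[2n]$ is the de Rham complex of $\cM$ \cite{PS}.
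\item[(R2)] If $D$ is nodal, then $W$ is holonomic. If $D$ is reduced and $X^{[2]}$ is holonomic, then the singularities of $D$ are double points \cite[Section 4.7]{MPS}.
\item[(R3)] The algebroid $\cA$ integrates to a complex Lie groupoid. Two points lie in the same orbit if and only if their modules $F_p$ are isomorphic for all $p\in D$. The stabilizer of $Z$ is the group of invertible elements of $1+\Hom(I_Z|_D,\tau)$, where $\tau\subset I_Z|_D$ is the torsion \cite[Theorem 1.1 and Sections 2.4, 2.5]{MPS}.
\item[(R4)] Let $D$ be nodal, and fix coordinates at each node in which $D=\{xy=0\}$. Then $F_p(Z)$ is the direct sum of a module of finite length and a second module. The latter is $\cO_{D,p}$ at a smooth point, and $J/xyJ$ for a unique monomial ideal $J$ at a node. The leaf through $Z$ is characteristic if and only if all the summands of finite length vanish \cite[Sections 2.6, 3.3]{MPS}.
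\end{itemize}

Assume that $W$ is holonomic. The germ of $W$ at $Z$ is the product of the germs at the connected components of $Z$, and $\cC$ is the corresponding external product. A component in $U$ contributes a constant sheaf. By Weinstein's splitting theorem, $\cC$ is locally pulled back from a transversal to a leaf. So are its endomorphisms, its direct summands, and their complexes of sections supported on $D^{[n]}$. We say that these are \emph{constant along the leaves}.

The characteristic points where $\sigma^{[n]}$ has a given rank form a difference of closed analytic sets. By (R1) this set is a manifold whose components are leaves. In particular, the closure of a characteristic leaf is an irreducible analytic set.

\subsection{Families of syzygy matrices}

For a submersion $\Phi\colon Y\to W$, put $\cA_Y=(d\Phi)^{-1}(\Phi^*\cA)\subset T_Y$ and $\cC_Y=\wedge^\bullet\cA_Y^\vee$. Locally $Y$ is the product of $W$ and a ball, so $\Phi^{-1}\cC\to\cC_Y$ is a quasi-isomorphism by the Poincar\'e lemma.

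Let $X_0\subset X$ be a Stein open set on which $D=\{f=0\}$. Let $S$ be a holomorphic family of $(k+1)\times k$ matrices on $X_0$, parametrized by $Y$, whose maximal minors define a subscheme finite over $Y$. By the Hilbert--Burch theorem, $S$ resolves the ideal $\mathcal I$ of this subscheme, and the family is flat. We obtain a map $\Phi\colon Y\to X_0^{[m]}$. Standard deformation theory \cite{El} gives an $\cO_{X_0}$-linear isomorphism
\begin{equation}\label{e:tan}
\Phi^*T\cong\mathrm{pr}_*\cE xt^1(\mathcal I,\mathcal I)=\mathrm{pr}_*\bigl(\Mat/\{aS-Sb\}\bigr),
\end{equation}
under which $d\Phi(\xi)$ is the class of $\xi(S)$. Here $a$ and $b$ range over square matrices of holomorphic functions on $Y\times X_0$. If $\Phi$ is a submersion, it follows that
\begin{equation}\label{e:alg}
\cA_Y=\{\xi\in T_Y:\ \xi(S)\equiv aS-Sb \bmod f\text{ for some }a,b\}.
\end{equation}

\subsection{Symplectic leaves}

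\begin{lemma}\label{l:leaf}
The orbits in (R3) are connected, so they are the symplectic leaves. The cohomology sheaves $\cH^i(\cC)$ restrict to constant sheaves on them.
\end{lemma}

\begin{proof}
Let $Z_0,Z_1$ lie in one orbit. We deform one to the other, treating one point $p\in D$ at a time. By uniqueness of minimal resolutions over $\cO_{D,p}$, we can choose syzygy matrices $S_0\equiv S_1\bmod f$ at $p$. Put $S_t=(1-t)S_0+tS_1$.

An upper bound on the colength at $p$ of the ideal of minors of $S_t$ is a Zariski open condition on $t\in\C$. So this colength takes one finite value on a cofinite set, and over that set the punctual schemes $Z(t)$ form a flat family. For generic $t$ near $0$, the minors define in a small ball a deformation of $(Z_0)_p$, which is the union of $Z(t)$ and a subscheme of $U$. The same holds near $1$. None of these deformations changes $F_p$. Since every $U^{[r]}$ is connected, the first claim follows.

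Let $s,t\colon G\to W$ be the source and target of the groupoid. The pullback of $\cA$ along either map is $\ker ds+\ker dt$, so $s^{-1}\cC\cong t^{-1}\cC$. Hence $\cH^i(\cC)$ becomes constant on $s^{-1}(Z)$, which is a principal bundle over the orbit of $Z$. Its structure group is connected by (R3). Thus $\cH^i(\cC)$ is locally constant on the orbit, with trivial monodromy.
\end{proof}

\section{Circle actions}

In this section $D$ is nodal, so $\cC$ is constructible.

\subsection{Hyperbolic restriction}

Let $\Phi\colon(Y,v)\to(W,Z)$ be a germ of a submersion. Suppose that a circle acts holomorphically on $Y$, fixing $v$ and preserving $\cA_Y$. Let $\alpha$ be its holomorphic generator. Choose coordinates $z_i$ and a frame $\eta_j$ of $\cA_Y^\vee$ that are eigenvectors of the Lie derivative $L_\alpha$, with integer weights $w_i$ and $u_j$. The submanifold
\[
Y^+=\{z_i=0\text{ whenever }w_i<0\}
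\]
does not depend on the choices. For a constructible complex $\cG$ on $W$, put
\[
\hyp(\cG)=(R\Gamma_{Y^+}\Phi^{-1}\cG)_v .
\]

\begin{lemma}\label{l:hyp}
\begin{enumerate}
\item $\hyp(\cG)$ and $\cG_Z$ have the same Euler characteristic.
\item If $\Phi^{-1}\cG$ is supported on an invariant submanifold and has locally constant cohomology there, then $\hyp(\cG)$ is a shift of $\cG_Z$.
\item Let $c=\codim Y^+$. The complex $(\wedge^\bullet\cA_Y^\vee\otimes\cH^c_{Y^+}(\cO_Y))_v[-c]$ computes $\hyp(\cC)$, and all its weights are at least
\[
\kappa=\sum_{u_j<0}u_j-\sum_{w_i<0}w_i .
\]
If $L_\alpha$ acts by zero on its cohomology, then its part of weight zero computes $\hyp(\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds for any closed analytic subset in place of $Y^+$, because the local complement of that subset has Euler characteristic zero with any constructible coefficients \cite[Section 4.1]{Di}. For part 2, choose the $z_i$ so that the submanifold is a coordinate subspace.

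For part 3, the sheaves $\cH^i_{Y^+}(\cO_Y)$ vanish for $i\ne c$. The remaining one consists of Laurent series in which exactly the variables of negative weight have negative exponents. This gives the complex and the bound. Averaging over the circle projects onto weight zero, and differs from the identity by $L_\alpha$ composed with a chain map. This gives the last assertion.
\end{proof}

\subsection{Non-characteristic points}

The form $d\log P$ is a closed section of $\cA^\vee$, and changing $P$ by a unit changes it by a locally exact form. Multiplication by it therefore defines a global differential $\theta$ on the graded sheaf $\cH^\bullet(\cC)$.

\begin{lemma}\label{l:nonchar}
Suppose that the leaf through $Z$ is not characteristic. Then there are $Y$ and $\alpha$ as above with
\[
\alpha\in\cA_Y,\qquad \hyp(\cC)=0,\qquad Y^+\subset\Phi^{-1}(D^{[n]}).
\]
Moreover, the complex $(\cH^\bullet(\cC)_Z,\theta)$ is exact.
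\end{lemma}

\begin{proof}
By (R4), for some $p$ we have $F=F_p(Z)=F'\oplus T$ with $T$ of finite length $\ell>0$. The circle will act trivially on the factors coming from other components of $Z$, so we omit them. Put $R=\cO_{D,p}$. Choose a syzygy matrix $S_0$ of $Z$ that is block diagonal modulo $f$, with blocks resolving $F'$ and $T$ over $R$. The block for $T$ is square.

Let $Y$ be a neighbourhood of $0$ in the space of matrices $N$ with polynomial entries of large bounded degree, and put $S=S_0+N$. By \eqref{e:tan}, the resulting map $\Phi$ is a submersion. Let $e,e'$ be the projections onto the rows and columns belonging to $T$, and put $\alpha(N)=eN-Ne'$. The circle generated by $\alpha$ acts on $S\bmod f$ by constant changes of basis. By \eqref{e:alg}, it preserves $\cA_Y$, and $\alpha\in\cA_Y$. In particular $L_\alpha=[d,\iota_\alpha]$.

The cokernel of the anchor $\cA_Y|_0\to T_0Y$ is $\Ext^1_R(F,F)$. Its kernel is the conormal Lie algebra of the leaf, which is the dual space. This duality is equivariant, because $\alpha$ acts through the coadjoint and adjoint actions of $\alpha(0)$.

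The nonzero weights on $\Ext^1_R(F,F)$ are $1$ on $\Ext^1_R(F',T)$ and $-1$ on $\Ext^1_R(T,F')$. The perfect complexes $R\Hom_R(F',T)$ and $R\Hom_R(T,F')$ are dual over the one-dimensional Gorenstein ring $R$, and have cohomology of finite length. Local duality gives
\[
\dim\Ext^1_R(T,F')=\dim\Hom_R(F',T)=\dim\Ext^1_R(F',T)+\ell ,
\]
where the second equality holds because $F'$ has rank one. Therefore
\[
\sum_i t^{w_i}-\sum_j t^{u_j}=\ell\,(t^{-1}-t).
\]
So $\kappa=\ell>0$, and $\hyp(\cC)=0$ by Lemma \ref{l:hyp}.

Since $\det\cA_Y=P^2\det T_Y$, we can choose the equation $P$ on $Y$ to be an eigenfunction, and its weight is $\frac12(\sum w_i-\sum u_j)=-\ell$. It thus vanishes on $Y^+$.

Finally, the stalk of $\cC_Y$ is quasi-isomorphic to its invariant part. There $\iota_\alpha$ anticommutes with $d$, and its anticommutator with $d\log P\wedge$ is the nonzero scalar $-\ell$. This proves exactness.
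\end{proof}

\subsection{Monomial points}

Take $X=\C^2$ and $\sigma=xy\,\partial_x\wedge\partial_y$. For a partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ of $m$, let $Z_\lambda\in X^{[m]}$ be defined by the monomials $x^{\lambda_j}y^j$. Let $Y$ be the germ of $X^{[m]}$ at $Z_\lambda$. Let $\alpha$ be induced by $\pm(x\partial_x-y\partial_y)$; either sign will do here.

\begin{lemma}\label{l:mono}
At $Z_\lambda$ we have $\kappa=0$. The part of weight zero of the complex in Lemma \ref{l:hyp} is one-dimensional, and it computes $\hyp(\cC)\cong\C[-2m]$. If $m>0$, then $Y^+\subset D^{[m]}$.
\end{lemma}

\begin{proof}
Up to sign, $\alpha$ is the modular vector field for the volume form induced by $dx\wedge dy$ \cite[Section 3.3]{MPS}. So $L_\alpha$ is null-homotopic, with the divergence operator as homotopy \cite[Section 3.2]{PS}.

The weights $w_i$ are the hook lengths of $\lambda$ and their negatives \cite{ES1,Na}, so none is zero. Since $\cA^\vee\cong T_Y$ equivariantly, the $u_j$ are the $-w_i$. Thus $\kappa=0$, and the part of weight zero is spanned by
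\[
\prod_{w_i<0}z_i^{-1}\cdot\bigwedge_{w_i>0}\partial_{z_i}.
\]
If $m>0$, one of the functions $\prod x_i$ and $\prod y_i$ has negative weight, and so vanishes on $Y^+$.
\end{proof}

On a general $X$, a \emph{monomial point} is a disjoint union of schemes $Z_\lambda$ at nodes and a subscheme of $U$. There we use the sum of these circle actions. Again $\hyp(\cC)$ is one-dimensional, in even degree.

\subsection{Supports and the smooth case}

\begin{proposition}\label{p:supp}
Let $\cS$ be a direct summand of $\cC$, and let $\cG$ be $\cS$ or $R\Gamma_{D^{[n]}}\cS$. Every irreducible component of the support of $\cG$ is the closure of a characteristic leaf.
\end{proposition}

\begin{proof}
The component has a dense open subset $\Sigma$ that is smooth, meets no other component, and on which $\cG$ has nonzero locally constant cohomology. Suppose that $Z\in\Sigma$ is not characteristic, and apply Lemma \ref{l:nonchar}. The support is a union of leaves and $\alpha\in\cA_Y$, so $\Phi^{-1}(\Sigma)$ is invariant near $v$. Hence $\hyp(\cG)\ne0$ by Lemma \ref{l:hyp}. But $\hyp(\cG)=\hyp(\cS)=0$, since $Y^+\subset\Phi^{-1}(D^{[n]})$.

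So $\Sigma$ is covered by characteristic leaves. These are locally finite, so one of them is dense in the component.
\end{proof}

\begin{corollary}\label{c:smooth}
If $D$ is smooth, the natural maps $\cC\to Rj_*\C$ and $\cM\to\omega_W(*D^{[n]})$ are isomorphisms.
\end{corollary}

\begin{proof}
No characteristic leaf lies in $D^{[n]}$, so $R\Gamma_{D^{[n]}}\cC=0$. The second map is induced by $\cC\subset\Omega^\bullet_W(*D^{[n]})$. By Grothendieck's comparison theorem, the de Rham functor takes it to the first map. This functor detects isomorphisms of holonomic modules.
\end{proof}

\section{The decomposition at the nodes}

We continue to assume that $D$ is nodal. Fix $k=n^2$, and let $\fz$ be the centre of $U(\gl_k)$. We first work on $\C^2$ with $D=\{xy=0\}$.

\subsection{Casimir operators}

Let $V$ have basis $e_0,\dots,e_{k-1}$, and let $V'$ have basis $e'_0,\dots,e'_k$. Put $\sK=\Hom(V,V')\otimes\C[x]_{\le k}$. Let $Y$ be the set of matrices
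\[
S=K(x)+yB,\qquad K\in\sK,\quad B\in\Hom(V,V')\text{ injective},
\]
whose maximal minors generate an ideal of colength at most $k$ in $\C\{x\}[y]$. It is open in $\sK\times\Hom(V,V')$. Write $E=K(0)$. The Lie algebra $\fg=(\gl(V')\oplus\gl(V))/\C$ acts on $Y$ by $S\mapsto aS-Sb$.

Fix $v\in Y$ and a sufficiently small disc $\Delta$ about $x=0$. One of the minors is a constant multiple of a monic polynomial of degree $k$ in $y$. So near $v$ the minors define a finite family in $\Delta\times\C$, and hence a map $\Phi_v$ to a Hilbert scheme. By Weierstrass division, we may use polynomials in $y$ in \eqref{e:tan} and \eqref{e:alg}.

The map $\Phi_v$ is a submersion at $v$. Indeed, $x^k$ annihilates the fibre of \eqref{e:tan}, and $y$ can be eliminated using $yN\equiv-NB^+K$, where $B^+$ is a left inverse of $B$.

Let $\cA_1$ be the sheaf of vector fields on $\sK$ of the form
\[
\delta K=x\,(a(x)K-Kb(x)),
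\]
with $a,b$ holomorphic in $K$ and in $x\in\Delta$. We let these fields act trivially on $B$.

\begin{lemma}\label{l:frame}
Near $v$, the $\cO_\sK$-module $\cA'=(\fg\otimes\cO_\sK)\oplus\cA_1$ is locally free and closed under brackets, and $\cA_Y=\cO_Y\otimes_{\cO_\sK}\cA'$.
\end{lemma}

\begin{proof}
By \eqref{e:alg}, $\cA'\subset\cA_Y$. Conversely, take a section $(\delta K,\delta B)$ of $\cA_Y$. Subtracting a section of $\fg\otimes\cO_Y$, we may assume that $a,b$ in \eqref{e:alg} vanish at $x=y=0$. Restriction to the two axes then gives
\[
\delta K=x(a_1K-Kb_1),\qquad \delta B=a_2S_2-S_2b_2,\qquad S_2=E+yB,
\]
where $a_1,b_1$ depend on $x$, and $a_2,b_2$ are polynomials in $y$. The sheaf $\cA_1$ is the kernel of a map of coherent sheaves on $\sK$. By flatness, $(\delta K,0)$ therefore lies in $\cO_Y\otimes\cA_1$.

The top coefficients $(a,b)$ of $(a_2,b_2)$ satisfy $aB=Bb$. Such a pair has the form $(\gamma+Bt,\gamma+tB)$, where $\gamma$ is the scalar by which $a$ acts on the cokernel of $B$. If the degree $r$ is positive, we subtract $\gamma y^r(1,1)+y^{r-1}(S_2t,tS_2)$. This lowers the degree without changing $\delta B$. On reaching degree zero we find $\delta B=BtE-EtB$ for some $t$.

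The field $(0,BtE-EtB)$ is the difference between $(EtK-KtE,0)$ and the field of $(Et,tE)\in\fg\otimes\cO_Y$. Also
\[
EtK-KtE=(E-K)tK-Kt(E-K)
\]
lies in $\cO_Y\otimes\cA_1$. Hence $\cO_Y\otimes\cA'\to\cA_Y$ is surjective.

Its source is torsion-free of rank $2k(k+1)+(\dim\sK-k(k+1))=\dim Y$. So it is an isomorphism, and $\cA'$ is locally free. Clearly $\fg$ normalizes $\cA_1$. The bracket of two sections of $\cA_1$ is a field on $\sK$ that lies in $\cA_Y$ and fixes $E$ and $B$. Since $\fg$ acts freely on a generic pair $(E,B)$, this bracket lies in $\cA_1$.
\end{proof}

Let $\gl_k$ act on functions of $B$ alone, by the operators
\[
\mathsf E_{rs}=\sum_iB_{ir}\,\partial/\partial B_{is}.
\]
Then $\fz$ commutes with functions of $K$, with vector fields on $\sK$, and with the action of $\fg$. By Lemma \ref{l:frame}, it acts by chain maps on
\[
\cC_Y=\wedge^\bullet\cA'^\vee\otimes_{\cO_\sK}\cO_Y
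\]
through the second factor.

This action commutes with $\theta$. To see this, write $P=P_1(K)P_2(E,B)$, where the factors are reduced equations for the loci where $S$ drops rank on the $x$-axis and on the $y$-axis. The polynomial $P_2$ is semi-invariant under $\fg$ and is killed by $\cA_1$. So $d\log P$ is a section of $\cA'^\vee$.

\subsection{Descent to the Hilbert scheme}

\begin{proposition}\label{p:desc}
For each node $p$ and each $m\le k$, the algebra $\fz$ acts on the complex $\cC$ of $X^{[m]}$ in the derived category. Near $Z$ it acts on the factor belonging to the component $Z_p$, in a way that depends only on $Z_p$. For any $v\in Y$ whose minors define $Z_p$, this action pulls back to the one just constructed.
\end{proposition}

\begin{proof}
Endomorphisms of a perverse sheaf form a sheaf, so we can work with germs.

Let $v\in Y$, and write $\Phi_v(v)=Z_0\sqcup Z'$ with $Z_0$ the part at the origin. By Corollary \ref{c:smooth}, near this point $\cC$ is the external product of its germ at $Z_0$ and a complex $Rj_*\C$. Endomorphisms of this product are the same as endomorphisms of its restriction to the open set where the second scheme avoids $D$. Pullback along a submersion with connected fibres is fully faithful on perverse sheaves. So the action on $\cC_Y$ comes from a unique action $Q_v$ on the germ of $\cC$ at $Z_0$.

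Let $w$ be close to $v$. Write the part of $\Phi_v(w)$ near the origin as $\widetilde Z_0\sqcup Z''$, with $\widetilde Z_0$ supported at the origin. The germ of $Q_v$ at this point is $Q_w\boxtimes\mathrm{id}$. Indeed, $\Phi_w$ is obtained from $\Phi_v$ by forgetting the points that have left the $y$-axis. Where those points avoid $D$, the two maps give the same $\cA'$ and the same operators, and by the previous paragraph this suffices.

In particular, $Q_v$ is locally constant on the set $Y(Z_0)$ of those $v$ whose part at the origin is $Z_0$. It remains to show that $Y(Z_0)$ is nonempty and connected when $Z_0$ has length at most $k$. For then $Q_v$ depends only on $Z_0$, and the previous paragraph shows that these germs glue.

Since $\Phi_v$ is a submersion, we can move $Z'$ off the $y$-axis within $Y(Z_0)$. The minors then generate exactly the ideal $I\subset\C\{x\}[y]$ of $Z_0$. Using the connected group $\mathrm{GL}(V')$, we can also arrange that $Be_j=e'_j$.

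Now the last signed minor is, up to an overall sign, a monic polynomial $g\in I$ of degree $k$. The others form a $\C\{x\}$-basis $(\gamma_j)$ of $I\cap\C\{x\}[y]_{<k}\cong I/(g)$. Conversely, given such a pair $(g,(\gamma_j))$, expanding each $y\gamma_j$ in terms of the $\gamma_i$ and $g$ gives a syzygy matrix for $I$. It has the required shape, but with entries in $\C\{x\}$.

The possible $g$ form an affine space containing $y^k$, and the bases form a torsor under the path-connected group $\mathrm{GL}_k(\C\{x\})$. So any two such matrices are joined by a path. Finally, discard all terms divisible by $x^{k+1}$. As $x^k\in I$, the new ideal of minors $I'$ satisfies $I'\subset I=I'+xI$. It contains a monic polynomial, so $I'=I$ by Nakayama's lemma. This yields the required points and paths in $Y(Z_0)$.
\end{proof}

\subsection{Eigenvalues}

For a partition $\lambda$ with $|\lambda|\le k$, let $\chi_\lambda$ be the character of $\fz$ on the irreducible $\gl_k$-module of highest weight $(\lambda_0,\dots,\lambda_{k-1})$. Distinct partitions give distinct characters.

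\begin{proposition}\label{p:eig}
At $Z_\lambda$, for one of the two signs of $\alpha$, the algebra $\fz$ acts on the line $\hyp(\cC)$ by $\chi_\lambda$.
\end{proposition}

\begin{proof}
Let $v=K_\lambda+yB_\lambda\in Y$ be the syzygy matrix of $Z_\lambda$ given by
\[
v(e_j)=y\,e'_j-x^{\lambda_j-\lambda_{j+1}}e'_{j+1}\qquad(0\le j<k).
\]
Put $h_j=\lambda_j-j$, a strictly decreasing sequence, and set
\[
\deg x=1,\quad\deg y=-1,\quad\deg e'_j=h_j,\quad\deg e_j=h_j-1 .
\]
The resulting circle action on $Y$ fixes $v$, preserves $\cA'$ and commutes with $\fz$. It covers the action of Lemma \ref{l:mono}, for one of the two signs. The coordinate $B_{ij}$ has weight $h_i-h_j$. So the fixed locus $Y^0$ involves only the diagonal entries of $B$.

\emph{Step 1: the cocycle.} Near $v$, write $Y$ equivariantly as the product of the Hilbert scheme and a ball. The hyperbolic restriction on $Y$ is then a shift of that on the Hilbert scheme, compatibly with $\fz$. Moreover $\kappa=0$. By Lemma \ref{l:mono}, the part of weight zero of the complex in Lemma \ref{l:hyp} is, up to a shift, the de Rham complex of $Y^0$. Its lowest term consists of the sections on $Y^0$ of the line bundle with frame
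\[
\prod_{w_i<0}z_i^{-1}\cdot\bigwedge_{u_j<0}\eta_j .
\]
Thus the cohomology is spanned by a nowhere vanishing section $\varphi$ of this bundle. There are no coboundaries in this degree, so $\varphi$ is an eigenvector of $\fz$. For $\xi\in\fg$ diagonal we have $L_\xi\varphi=d\iota_\xi\varphi=0$, since $\iota_\xi\varphi$ has weight zero and lies in a lower degree.

\emph{Step 2: a character.} Let $T$ be the torus of diagonal pairs fixing $K_\lambda$. Write $[e_j]$ and $[e'_j]$ for its characters on the basis vectors. Modulo scalars, the differences $[e'_j]-[e_j]$ for $0\le j<k$ form a basis of its character lattice.

Near $K_\lambda$, the cokernel of the universal matrix $K(x)$ on $\sK\times\Delta$ is an ideal of codimension two. So its endomorphisms are scalars, and the sheaf $\cE=\Mat/\{aK-Kb\}$ has the resolution
\[
0\to\cO\oplus\Hom(V',V)\otimes\cO\to(\End V'\oplus\End V)\otimes\cO\to\Hom(V,V')\otimes\cO\to\cE\to0 .
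\]
On the other hand, $\cA_1$ is the kernel of the map from the fields on $\sK$ fixing $E$ to $x\cdot\mathrm{pr}_*\cE$. This map is surjective because $x^k$ kills the fibre of $\mathrm{pr}_*\cE$. Compare the two resulting expressions for the derived fibre at $K_\lambda$. In each degree, the virtual $T$-module $T_{K_\lambda}\sK+y\Hom(V,V')-\cA'|_{K_\lambda}$ equals
\begin{equation}\label{e:virt}
\Hom(V,V')\otimes(\C[x]\oplus\C y)-(\End V'+\End V-\C)\otimes\C[x]+\Hom(V',V)\otimes x\C[x].
\end{equation}

For $i>j$, each of the four matrix units
\[
e_j\mapsto e'_i,\qquad e'_j\mapsto e'_i,\qquad e_j\mapsto e_i,\qquad e'_j\mapsto e_i
\]
occurs in negative degree in \eqref{e:virt} exactly $h_j-h_i$ times, with respective signs $+,-,-,+$. For the first unit, $h_j-h_i-1$ occurrences come from $\C[x]$ and one from $\C y$. Nothing else has negative degree.

For $i<k$ the four contributions to the determinant cancel. For $i=k$ only the first two units exist. Hence $T$ acts on the frame of Step 1, over $K=K_\lambda$, by the character
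\[
\sum_{j<k}(h_j-h_k)\,([e'_j]-[e_j]),\qquad h_j-h_k=\lambda_j+k-j .
\]

\emph{Step 3: the highest weight.} The function $B_{jj}$ has character $[e_j]-[e'_j]$, and $\varphi$ is invariant under the Lie algebra of $T$. So at $K=K_\lambda$ the dependence of $\varphi$ on $B$ is, up to a nonzero constant,
\[
\prod_jB_{jj}^{\lambda_j+k-j}\prod_{i>j}B_{ij}^{-1}.
\]
This has degree $\lambda_j$ in the $j$th column, so $\mathsf E_{jj}$ acts on it by $\lambda_j$. For $r<s$, the operator $\mathsf E_{rs}$ has negative weight $h_s-h_r$, so it kills $\varphi$. Thus at $K=K_\lambda$ the section $\varphi$ is a highest weight vector of weight $\lambda$. Since $\fz$ acts $\cO_\sK$-linearly, its eigenvalue is $\chi_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Regularity is proved in Section \ref{s:reg}. For the rest, consider the actions of Proposition \ref{p:desc} on $X^{[m]}$ for $m\le k$. The actions for different nodes commute. Locally, all but finitely many of them are the scalar action by $\chi_\varnothing$. The stalks of the endomorphism sheaf of $\cC$ are finite-dimensional. So we obtain a locally finite decomposition
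\[
\cC=\bigoplus_\chi\cC_\chi
\]
into generalized eigenspaces, where $\chi$ assigns a character of $\fz$ to each node. It is constant along the leaves, compatible with adding points of $U$, and preserved by $\theta$.

Let $L\subset X^{[n]}$ be a characteristic leaf, and let $Z\in L$. By (R4), $L$ determines partitions $\lambda(p)$. By Lemma \ref{l:leaf}, they determine $L$. Hence the assignment $L\mapsto\chi(L)=(\chi_{\lambda(p)})_p$ is injective, once we know that it is defined.

To see that it is, note that $Z_p$ and $Z_{\lambda(p)}$ have the same intersection with $D$, which is cut out by a Fitting ideal of $F_p(Z)$. So $\lambda(p)$ fits in a square whose side is the length of $Z_p$, and $\sum_p|\lambda(p)|\le n^2=k$. After adding points of $U$, the scheme $Z$ therefore lies on the same leaf of $X^{[k]}$ as a monomial point. At that point, Proposition \ref{p:eig} gives
\begin{equation}\label{e:key}
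\dim\hyp(\cC_\chi)=\begin{cases}1&\text{if }\chi=\chi(L),\\0&\text{otherwise,}\end{cases}
\end{equation}
and the cohomology lies in even degree. The circle preserves the leaf, because the leaf is characteristic. Put $\cC_L=\cC_{\chi(L)}$. By \eqref{e:key} and Lemma \ref{l:hyp}(1), its stalks have Euler characteristic $1$ on $L$ and $0$ on every other characteristic leaf. In particular $\cC_L\ne0$.

\emph{Part 1.} Let $\cS$ be a nonzero direct summand of some $\cC_\chi$. By Proposition \ref{p:supp}, any component of its support is the closure of a characteristic leaf $L$. Near a general point of $L$, the complex $\cS$ is a local system on $L$ of some rank $r>0$, placed in degree $\codim L$. So the germ of $\cC_\chi$ there has a direct summand of this form. By constancy along the leaves, the same holds at the monomial point. Then \eqref{e:key} and Lemma \ref{l:hyp}(2) force $\chi=\chi(L)$ and $r=1$.

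It follows that $\cC_\chi=0$ unless $\chi=\chi(L)$ for some $L$. It also follows that every nonzero summand of $\cC_L$, including $\cC_L$ itself, has support $\overline L$ and rank one on $L$. Thus $\cC_L$ is indecomposable. Its restriction to $L$ is constant by Lemma \ref{l:leaf}.

\emph{Part 2.} The class $[\cC_L]$ is the alternating sum of the classes of the cohomology sheaves of the complex $(\cH^\bullet(\cC_L),\theta)$. By Lemma \ref{l:nonchar}, these sheaves have zero stalks at non-characteristic points. By Lemma \ref{l:leaf}, they are constant on each characteristic leaf. The alternating sum of their ranks is $1$ on $L$ and $0$ on the other characteristic leaves. Filtering by the rank of $\sigma^{[n]}$ gives $[\cC_L]=[j_{L!}\C_L]$.

\emph{Part 3.} Let $L$ be the open leaf, and suppose that $\cG=R\Gamma_{D^{[n]}}\cC_L$ is nonzero. By Proposition \ref{p:supp}, a component of its support is the closure of a characteristic leaf $L'\ne L$. Near a general point of $L'$, the complex $\cG$ is nonzero and supported on $L'$. The same then holds at the monomial point for $L'$, so $\hyp(\cG)\ne0$ there. But at that point $Y^+$ lies in the degeneracy divisor, by Lemma \ref{l:mono}. So $\hyp(\cG)=\hyp(\cC_L)$, which vanishes by \eqref{e:key}. This contradiction shows that $\cC_L\cong Rj_*j^{-1}\cC_L=Rj_*\C$. \qed

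\section{Regularity}\label{s:reg}

We smooth the curve and compare $\cM$ with nearby cycles.

\begin{proof}[Proof of Theorem \ref{t:reg}]
Adding points of $U$ shows that $X^{[m]}$ is holonomic for every $m\le n$. In particular $D$ is reduced. If $n=1$, then by Corollary \ref{c:smooth} the map $\cM\to\omega_X(*D)$ has kernel and cokernel supported at isolated points. So $\cM$ is regular.

Let $n\ge2$. By (R2), $D$ has only double points. Regularity is local and is preserved by external products. So it suffices to treat $W=(\C^2)^{[m]}$ with $m\le n$ and $D=\{f=0\}$, where $f=y^2-x^{r+1}$. This $W$ is holonomic near the schemes supported at the origin, and hence everywhere by weighted scaling. We now work with algebraic $\cD$-modules, and use the standard volume form to pass to left modules.

Form the complex of $\cD_W[\varepsilon]$-modules attached to the family $(f-\varepsilon)\partial_x\wedge\partial_y$, and let $\Lambda$ be its top cohomology. Then $\Lambda/\varepsilon\Lambda=\cM$. The kernel of $\varepsilon$ on $\Lambda$ is a quotient of $\cH^{2m-1}(\cM^\bullet)$, which is zero by (R1).

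Put $P_\varepsilon=\prod(f(x_i)-\varepsilon)$. The inclusion into meromorphic forms gives a map
\[
\Lambda\to\mathcal N=\cO_{W\times\C}[(\varepsilon P_\varepsilon)^{-1}],
\]
which sends the generator to a nonzero multiple of $P_\varepsilon^{-2}$. It is an isomorphism after inverting $\varepsilon$. Indeed, on a finite \'etale cover of $\C^\times$, weighted scaling makes the family constant with the smooth curve $f=1$, and Corollary \ref{c:smooth} applies.

Thus $\Lambda=\cD_W[\varepsilon]P_\varepsilon^{-2}\subset\mathcal N$ and $\Lambda[\varepsilon^{-1}]=\mathcal N$. Since $P_\varepsilon$ is weighted homogeneous, $\Lambda$ is stable under $\varepsilon\partial_\varepsilon$.

The module $\mathcal N$ is regular holonomic on $W\times\C$. Let $\mathcal V\subset\mathcal N$ be a step of its Kashiwara--Malgrange filtration along $\varepsilon=0$ \cite{Ka}. It is coherent over $\cD_W[\varepsilon]\langle\varepsilon\partial_\varepsilon\rangle$, and $\mathcal V[\varepsilon^{-1}]=\mathcal N$. The quotient $\mathcal V/\varepsilon\mathcal V$ is regular holonomic over $\cD_W$. By coherence,
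\[
\varepsilon^a\mathcal V\subset\Lambda\subset\varepsilon^{-a}\mathcal V
\]
for some $a$. Hence $\cM$ is a subquotient of the regular holonomic module $\varepsilon^{-a}\mathcal V/\varepsilon^{a+1}\mathcal V$.
\end{proof}

\begin{example}\label{e:irr}
Regularity does not follow from holonomicity in general. On $\C^4$ with coordinates $x,y,u,w$, put
\[
\phi=uw(y^2+uw^2),\qquad \xi=y^2\partial_y+(2-6y)u\partial_u+(4y-1)w\partial_w .
\]
Then $\xi(\phi)=\phi$ and $\operatorname{div}\xi=1$. So $\iota_{d\phi}(\partial_y\wedge\partial_u\wedge\partial_w)+\partial_x\wedge\xi$ is Poisson, with modular vector field $\pm\partial_x$.

The singular locus of $\{\phi=0\}\subset\C^3$ is the union of the three axes. The field $\xi$ is tangent to them and vanishes there only at the origin. Hence the Hamiltonian and modular fields together have locally finitely many orbits, and the structure is holonomic by \cite[Theorem 3.4]{PS}.

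By the presentation in \cite[Section 3.1]{PS}, its module has a quotient supported on $u=w=0$, with relations $y^2\partial_x$ and $y^2\partial_y\pm1$. This quotient is irregular along $y=0$.
\end{example}

\section{Poisson cohomology}

In this section $D$ is arbitrary. For a partition $\nu$ of $n$ we write $\ell=\ell(\nu)$ and $c=n-\ell$.

\subsection{The correspondences}

Let $\Gamma_\nu\subset X^\ell\times W$ be the closure of the set of $((x_a),Z)$ such that the $x_a$ are distinct and $\pi(Z)=\sum\nu_ax_a$. Give $X^\ell$ the Poisson structure $\sigma_\nu=\sum_a\sigma_a/\nu_a$, where $\sigma_a$ is $\sigma$ on the $a$th factor.

Over distinct points $x_a$ there is a product description. Local coordinates and centres of mass identify $W$ with $O\times H$. Here $O\subset X^\ell$ is a product of balls, and $H$ is a product of Hilbert schemes of centred subschemes, of dimension $2c$. Then $\Gamma_\nu$ is the product of the diagonal of $O$ with the product $F\subset H$ of the punctual Hilbert schemes. The variety $F$ is projective and irreducible of dimension $c$ \cite{Bri}. Its self-intersection is $\prod(-1)^{\nu_a-1}\nu_a\ne0$ \cite{ES2}.

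Integration over $\Gamma_\nu$ sends a smooth $(p,q)$-form on $X^\ell$ to a $(p+c,q+c)$-current on $W$. This operation $\Gamma_{\nu*}$ is $\cO_{X^{(n)}}$-linear and commutes with $\partial$ and $\bar\partial$.

\begin{lemma}\label{l:hodge}
For each $p$, the maps $\Gamma_{\nu*}$ induce a quasi-isomorphism
\[
\bigoplus_\nu(\rho_{\nu*}\Omega^{p-c}_{X^\ell})^{\mathfrak S_\nu}[-c]\to R\pi_*\Omega^p_W .
\]
\end{lemma}

\begin{proof}
Fu \cite{Fu} shows that the two sides are abstractly isomorphic, by applying the graded de Rham functor to the decomposition of Hodge modules of G\"ottsche and Soergel \cite{GS}. So in degree $c$ we have a map between isomorphic Cohen--Macaulay sheaves of pure dimension $2\ell$. It suffices to show that it is an isomorphism in codimension one on their support. For this it is enough to consider cycles with exactly $\ell$ distinct points.

Near such a cycle, both sheaves are locally free $\cO_O$-modules of the same rank, and the map is $\beta\mapsto\beta\wedge[F]$. Composing it with integration over $F$ gives multiplication by $F\cdot F\ne0$. So it is a split injection, and hence an isomorphism.
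\end{proof}

\begin{lemma}\label{l:cois}
The operation $\Gamma_{\nu*}$ intertwines contraction with $\sigma_\nu$ and contraction with $\sigma^{[n]}$. It also intertwines the contractions with the holomorphic vector fields $\sigma_\nu^\sharp\,d\log P$ and $(\sigma^{[n]})^\sharp\,d\log P$, where $P$ is pulled back from $X^{(n)}$.
\end{lemma}

\begin{proof}
We first check that $\Gamma_\nu$ is coisotropic for $\Pi=-\sigma_\nu\oplus\sigma^{[n]}$. It is enough to do so over distinct points of $U$, using Darboux coordinates. There the symplectic form on $O\times H$ is $\sum\nu_a\,dx_a\wedge dy_a+\omega_H$. The form $\omega_H$ has nonzero weight under dilation. Dilation acts trivially on the holomorphic forms of an equivariant resolution of $F$, so $F$ is isotropic. Thus $\Gamma_\nu$ is Lagrangian there.

The two pullbacks of $P$ agree on $\Gamma_\nu$. The difference of their logarithms vanishes on $\Gamma_\nu$, so its Hamiltonian vector field is tangent to $\Gamma_\nu$. Up to sign, this field is the sum $\xi$ of the two fields in the statement. Each of them is holomorphic, since Hamiltonian fields preserve the Pfaffian divisors of $X$ and $W$.

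Along the smooth locus of $\Gamma_\nu$ we thus have $\xi\in T\Gamma_\nu$ and $\Pi\in T\Gamma_\nu\wedge T(X^\ell\times W)$. So for any form $\gamma$, the forms $\iota_\xi\gamma$ and $\iota_\Pi\gamma$ restrict to zero in top degree on $\Gamma_\nu$. Apply this to the product of a form on $X^\ell$ and a test form on $W$, and integrate. The resulting identities are the two assertions, by the definition of contraction on currents.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:push}]
On a symplectic manifold, Brylinski's star operator intertwines $d$ with $\delta=[\iota_\sigma,d]$, up to a sign depending on the degree \cite{Bry}. Apply it to meromorphic forms on $W$ and on $(X^\ell,\sigma_\nu)$. We obtain
\[
\cC\cong(P^{-1}\Omega_W^{2n-\bullet},\delta),\qquad \cP^\nu\cong(P^{-1}\Omega_{X^\ell}^{2\ell-\bullet},\delta),
\]
where $P=\prod f(x_a)^{\nu_a}$ on $X^\ell$. The second isomorphism is $\mathfrak S_\nu$-equivariant.

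In both cases, $P\delta P^{-1}-\delta$ is contraction with the vector field of Lemma \ref{l:cois}, with the same sign. Therefore $\Gamma_{\nu*}$ is a map from the Dolbeault resolution of $\cP^\nu$ to the resolution of $\cC$ by currents. It raises the total degree from $2\ell-p+q$ to $2n-p+q$.

Restrict these maps to invariants and add them. The sum respects the finite filtrations by holomorphic degree. By Lemma \ref{l:hodge}, it is a quasi-isomorphism on the graded pieces.
\end{proof}

\subsection{Reduced curves}

For $i=1$ and quasi-homogeneous singularities, the next lemma is \cite[Theorem 4.7]{PS}. The general case is an application of Malgrange's index theorem. In its statement, $j$ is the inclusion $U\hookrightarrow X$.

\begin{lemma}\label{l:surf}
If $D$ is reduced, with Milnor numbers $\mu_p$, then $\cP_i\cong Rj_*\C_U\oplus\bigoplus_p\C_p^{\mu_p}[-2]$ for all $i\ge1$.
\end{lemma}

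\begin{proof}
Work at $p\in D$, where $f=f_1\cdots f_r$ has $r$ branches. Compare $\cP_i$ with $\Omega^\bullet(*D)\cong Rj_*\C$, whose stalk has Betti numbers $1,r,r-1$. The latter cohomology is spanned by $1$, the forms $d\log f_a$ and their products, because the linking numbers of the branches are positive. All these forms lie in $\cP_i$. Also, if $dg\in\Omega^1(iD)$ then $g\in\cO((i-1)D)$. So the comparison map is bijective on $\cH^0$ and $\cH^1$, and surjective on $\cH^2$.

Consider the Brieskorn lattices
\[
H'=\Omega^1/(d\cO+\cO\,df)\ \subset\ H''=\Omega^2/(df\wedge d\cO),
\]
the inclusion being $df\wedge$. They are free of rank $\mu_p$ over $\C\{t\}$, where $t=f$. Moreover $\dim H''/H'=\mu_p$, and $\partial_t[\eta]=[d\eta]$ defines a connection $H'\to H''$. A connection between lattices $E_1\subset E_2$ has index $\operatorname{rank}E_1-\dim E_2/E_1$. For these facts see \cite{Ma}.

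The stalk $\cH^2(\cP_i)_p=\Omega^2/\{f\,d\eta-i\,df\wedge\eta\}$ is the cokernel of $t\partial_t-i\colon H'\to H''$. Applying the index formula to $H'\subset t^{-1}H''$ shows that this map has index $-\mu_p$.

An element of its kernel has a representative $\eta$ with $\eta/f^i$ closed. By our description of $\cH^1$, the kernel is spanned by the classes $f^i\,d\log f_a$. Their sum is zero. This is the only relation, because the periods of the $d\log f_a$ on the boundary circles of the Milnor fibre form the Laplacian of the linking graph, which has rank $r-1$. Hence $\dim\cH^2(\cP_i)_p=\mu_p+r-1$.

The kernel of the comparison map on $\cH^2$ therefore has dimension $\mu_p$. Choose a linear retraction onto it at each singular point. Since $\cH^2$ is the top cohomology, these define a map $\cP_i\to\bigoplus_p\C_p^{\mu_p}[-2]$. Together with the comparison map, it gives the required quasi-isomorphism.
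\end{proof}

\begin{proof}[Proof of Corollary \ref{c:got}]
Under either hypothesis we have
\[
\mathbb H^\bullet(X^\ell,\cP^\nu)\cong\bigotimes_a\mathbb H^\bullet(X,\cP_{\nu_a}).
\]
For compact $X$, this follows from the K\"unneth formula for coherent sheaves. For reduced $D$, the stalks of $\cP_i$ have finite-dimensional cohomology by Lemma \ref{l:surf}. The K\"unneth formula for complexes of nuclear spaces then identifies the analytic external product with the external product of constructible complexes, and the topological K\"unneth formula applies.

Now take hypercohomology in Theorem \ref{t:push}. Passing to $\mathfrak S_\nu$-invariants gives graded symmetric powers, and each part $i$ of $\nu$ contributes the shift $[2-2i]$. This proves the first formula. The second follows from Lemma \ref{l:surf}.
\end{proof}

\end{document}
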